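\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\LL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[The sharp threshold for log-concavity on small domains in $\CP^n$]{The Sharp Convexity Threshold for Log-Concavity of First Dirichlet Eigenfunctions on Small Domains in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

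\begin{document}

\begin{abstract}
Let $u$ be the first Dirichlet eigenfunction of a convex domain of diameter at most $D$ in $\CP^n$, $n\ge2$. We prove that, as $D\to0$, the least boundary curvature that guarantees log-concavity of $u$ is
\[
\exp\Bigl(-\frac{1+o(1)}{3D}\Bigr).
\]
The upper bound follows from an estimate for $\nabla^2(-\log u)$ that holds on every small convex domain and has optimal leading constants. As further consequences, $u$ has a single critical point, and it is log-concave outside an exponentially thin boundary layer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Give $\CP^n$, $n\ge2$, the Fubini--Study metric $g$ of holomorphic sectional curvature $4$. For a domain $\Omega\subset\CP^n$, let $\lambda$ be the first Dirichlet eigenvalue and $u>0$ the eigenfunction with $\max u=1$. Set
\[
f=-\log u,\qquad P=\bigl(\lambda+|\nabla f|^2\bigr)^{1/2}.
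\]

A conjecture of Lu, recorded in \cite{DSW}, predicted that $f$ is convex whenever $\Omega$ is. It was disproved by Hsu \cite{HsuB}, and by a different construction in \cite{XiaB}; both give counterexamples of arbitrarily small diameter. The conclusion does hold when the boundary is curved enough. Xia \cite{XiaA} proved it in $\CP^2$ when all principal curvatures are at least $1$, and Cho \cite{Cho} proved it in every dimension when they are at least $\sqrt{44/5}$. This leaves the following problem.

\begin{question}
How much boundary curvature is needed to make $u$ log-concave?
\end{question}

We answer it, with the sharp constant in the exponent, for domains of small diameter.

\begin{definition}
A domain of small diameter is \emph{convex} if it contains the minimizing geodesic between any two of its points. It is \emph{$\kappa$-convex} if, in addition, its boundary is smooth and $\II\ge\kappa g$ with respect to the inward normal.
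\end{definition}

\begin{theorem}\label{thm:main}
For $n\ge2$ and $\eps\in(0,1)$ there is $D_0=D_0(n,\eps)>0$ with the following property. Let $D\le D_0$, and let $\Omega\subset\CP^n$ be a convex domain of diameter at most $D$.
\begin{enumerate}
\item[(i)] With no further assumption on $\partial\Omega$,
\begin{equation}\label{eq:main1}
\nabla^2f\ge\bigl(\sqrt\lambda+D^{-9/8}\bigr)\Bigl(1-\eps-(3+\eps)D\log\frac P{\sqrt\lambda}\Bigr)g.
\end{equation}
\item[(ii)] If $\Omega$ is $\kappa$-convex, where $\lambda^{-1/2}e^{-\theta/(3D)}\le\kappa\le1$ and $0\le\theta<1-\eps$, then
\begin{equation}\label{eq:main2}
\nabla^2f>\bigl((1-\theta-\eps)\sqrt\lambda+(1-\eps)\kappa P\bigr)g.
\end{equation}
In particular, $u$ is strictly log-concave.
\end{enumerate}
\end{theorem}

The constants $1$ and $3$ in \eqref{eq:main1}, and the coefficient $1-\theta$ in \eqref{eq:main2}, cannot be improved.

\begin{theorem}\label{thm:sharp}
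Let $n\ge2$ and $\theta,\eps>0$. For every sufficiently small $D$ there is a smooth convex domain $\Omega\subset\CP^n$ of diameter at most $D$ with $\II\ge\lambda^{-1/2}e^{-\theta/(3D)}g$ such that, at some point and for some unit vector $X$,
\[
P\le\sqrt\lambda\,e^{\theta/(3D)},\qquad \nabla^2f(X,X)\le(1-\theta+\eps)\sqrt\lambda .
\]
One may arrange either that $D^{-199}\le\lambda\le D^{-201}$ or that $\lambda$ is arbitrarily large.
\end{theorem}

\begin{corollary}[The threshold]\label{cor:threshold}
Let $\kappa_n(D)$ be the infimum of those $\kappa>0$ for which $u$ is log-concave on every $\kappa$-convex domain in $\CP^n$ of diameter at most $D$. For every $n\ge2$,
\[
\lim_{D\to0}D\log\kappa_n(D)=-\frac13 .
\]
\end{corollary}

\begin{corollary}[Critical points and level sets]\label{cor:level}
After decreasing $D_0$, the following hold for every $\Omega$ as in Theorem~\ref{thm:main}. The function $u$ has exactly one critical point, and $\nabla^2f>0$ wherever
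\[
\dist(\cdot,\partial\Omega)\ge\lambda^{-1/2}e^{-(1-\eps)/(3D)}.
\]
Under the hypothesis of (ii), every regular level set of $u$ satisfies $\II>(1-\eps)\kappa g$.
\end{corollary}

For small domains, then, the constant curvature bounds of \cite{XiaA,Cho} can be replaced by an exponentially small one in every dimension. On small $1$-convex domains in $\CP^2$, the Hessian bound $8/5$ of \cite{XiaA} becomes $(1-\eps)\sqrt\lambda$, and the level-set bound $8/25$ becomes $1-\eps$. We do not compute $D_0$, and we do not determine $\kappa_n(D)$ at a fixed $D$. For diameters above $D_0$, the results of \cite{XiaA,Cho} are not improved here.

\subsection{A short history of the problem}
Ground states of convex domains are log-concave in Euclidean space \cite{BL} and on the sphere \cite{LW}. Quantitative forms of this property led to the fundamental gap estimates of \cite{SWYY,AC,SWW}. In hyperbolic space it can fail \cite{Shih}, but it is restored on small horoconvex domains \cite{WX}. Khan--Nguyen--Tuerkoen--Wei \cite{KNTW} developed a barrier method for variable curvature, on which \cite{XiaA,Cho} are built. Hsu \cite{HsuA} treated $U(1)\times U(n-1)$-invariant convex domains for $n\le4$.

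The counterexamples in \cite{HsuB} are thin tubes over a totally geodesic submanifold, studied through the Agmon distance. Those in \cite{XiaB} exploit a logarithmic divergence of $\nabla^2f$ at an edge. Our examples combine these two ideas, with estimates that are uniform down to an exponentially small scale.

\subsection{Proof strategy and organization}
We use the continuity and first-contact scheme of \cite{SWYY,KNTW,XiaA}. The obstruction in the equation for $\nabla^2f(X,X)$ is the term $3u^{-1}\nabla^2u(JX,JX)$. In \cite{XiaA,Cho} it is dominated pointwise, using a barrier that depends on $|\nabla f|$. We cancel it instead, by solving a resolvent equation for a tensor $T$, much as one constructs a corrector in homogenization. The ground-state completion of the square, carried out on the unit tangent bundle, shows that $T\le fg$ to leading order. This gives roughly $\nabla^2f\ge(\sqrt\lambda-3f)g$. A dilation argument gives roughly $f\le D\sqrt\lambda\log(P/\sqrt\lambda)$, and \eqref{eq:main1} follows. Boundary curvature is used only where $P$ is at least of order $1/\kappa$. There we apply a barrier of the linear-minus-logarithmic type used in \cite{XiaA,Cho}.

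Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:corrector} estimates $T$, and Section~\ref{sec:contact} contains the first-contact calculation. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:gradient} and~\ref{sec:uniform}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The appendix verifies that the examples are convex.

\section{Preliminaries}\label{sec:prelim}

Write $d=2n$, $H=\nabla^2f$ and $\delta=\dist(\cdot,\partial\Omega)$. All domains have diameter at most $D$, and $D$ is small. Constants $c,C>0$ depend only on $n$ unless stated otherwise. The symbol $o(\cdot)$ refers to $D\to0$ with the other parameters fixed, uniformly in the domain and the point. By domain monotonicity,
\begin{equation}\label{eq:large}
P\ge\sqrt\lambda\ge c/D .
\end{equation}
We use the standard fact that a small connected smooth domain with $\II>0$ is convex.

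\subsection{The Hessian equation and the first contact principle}
On $\CP^n$ we have $\nabla R=0$, $\sec\ge1$ and $\Ric=(d+2)g$. The Jacobi operator of a unit vector $X$ is $R_X=g-X\otimes X+3JX\otimes JX$. Let $\LL=\Delta-2\nabla_{\nabla f}$, where $\Delta$ is the connection Laplacian on tensors. Then $\LL\phi=u^{-1}(\Delta+\lambda)(u\phi)$ and
\begin{equation}\label{eq:basic}
\Delta f=P^2,\qquad \tfrac12\LL f=\lambda-\tfrac12P^2,\qquad \LL\,df=(d+2)\,df .
\end{equation}
Differentiating the first equation twice and commuting derivatives gives
\[
\tfrac12(\LL H)(X,X)=|HX|^2+(d+2)H(X,X)+\langle R_X,df\otimes df-H\rangle
\]
for unit $X$; see the proof of \cite[Lemma 3.1]{Cho}. Since $df\otimes df-H=u^{-1}\nabla^2u$, this reads
\begin{equation}\label{eq:hess}
\tfrac12(\LL H)(X,X)=|HX|^2+(d+3)H(X,X)-\lambda-df(X)^2+3S(X,X),
\end{equation}
where $S(X,Y)=u^{-1}\nabla^2u(JX,JY)$.

Suppose the least eigenvalue of a smooth symmetric tensor $K$ has an interior minimum at $x$, with unit eigenvector $X$. Extend $X$ by radial parallel transport. Then $K(X,X)$ has a minimum at $x$, so
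\begin{equation}\label{eq:contact}
(\LL K)(X,X)\ge0\quad\text{at }x.
\end{equation}

\subsection{Convex domains and their eigenfunctions}
The three lemmas below are variants of standard facts.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\Omega_0$ be convex and $\delta_0=\dist(\cdot,\partial\Omega_0)$. Then $\delta_0$ is concave. If $t>0$ and $\{\delta_0>2t\}\ne\emptyset$, there is a $(t/2)$-convex domain $\Omega$ with $\{\delta_0>2t\}\subset\Omega\subset\Omega_0$.
\end{lemma}

\begin{proof}
Let $p$ be a boundary point nearest to $x$, and let $\nu$ be the direction from $p$ to $x$. By convexity, the hypersurface $\exp_p(\nu^\perp)$ misses $\Omega_0$ near $p$. The distance $r$ to it is therefore an upper support function for $\delta_0$ at $x$. Its second fundamental form vanishes at $p$, so Riccati comparison gives $\nabla^2r\le-\tan r\,(g-dr\otimes dr)$ at $x$. Hence $\delta_0$ is concave, and $\nabla^2(-\log\delta_0)\ge g$ in the support sense.

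Average $-\log\delta_0$ against a smooth probability density on $U(n+1)$, supported on isometries that move points by at most $t/10$. The resulting function $F$ is smooth on $\{\delta_0>t/2\}$ and satisfies $\nabla^2F\ge g$. Take $\Omega=\{\delta_0>t/2,\ F<-\log t\}$. On its boundary we have $0.9t\le\delta_0\le1.1t$ and $0<|\nabla F|\le2/t$. Thus $\II\ge(t/2)g$.
\end{proof}

\begin{lemma}[Gradient and boundary estimates]\label{lem:grad}
Let $\Omega$ be $\kappa$-convex, $\kappa>0$.
\begin{enumerate}
\item[(a)] $|\nabla u|^2+\lambda u^2\le\lambda$. Hence $\log P\le f+\frac12\log\lambda$, $u\le\sqrt\lambda\,\delta$, and $\int_\Omega u^2\ge c\lambda^{-n}$.
\item[(b)] $P\le C/\delta$. This holds on any domain.
\item[(c)] Near $\partial\Omega$ we have $P=1/\delta+O(1)$ and $H\ge\frac12df\otimes df+(\kappa/\delta-O(1))g$. Here the collar and the $O(1)$ terms depend on $\Omega$, but they are uniform under small smooth perturbations of the domain and the metric.
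\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Payne's $P$-function argument. The inward derivative of $Q=|\nabla u|^2+\lambda u^2$ on $\partial\Omega$ is $2|\nabla u|^2\tr\II>0$. At an interior maximum with $\nabla u\ne0$, the Hessian $\nabla^2u$ would have the eigenvalue $-\lambda u$, and so
\[
\tfrac12\Delta Q=|\nabla^2u|^2-\lambda^2u^2+\Ric(\nabla u,\nabla u)>0 .
\]
Thus $Q$ is largest at a critical point of $u$.

(b) Apply the Cheng--Yau estimate \cite{CY} to the positive harmonic function $ue^{\sqrt\lambda t}$ on $\Omega\times\mathbb R$.

(c) As in \cite{XiaA}, $u/\delta$ is smooth and positive near $\partial\Omega$. Hence $df=-d\delta/\delta+O(1)$ and $H=\delta^{-2}d\delta\otimes d\delta-\delta^{-1}\nabla^2\delta+O(1)$. Finally, $-\nabla^2\delta\ge(\kappa-O(\delta))(g-d\delta\otimes d\delta)$.
\end{proof}

\begin{lemma}[Transport]\label{lem:transport}
Let $\nu_s=\phi_s^2\,dV$ be probability measures carried by the flow of smooth vector fields $v_s$, where $\phi_s$ is Lipschitz and compactly supported in $\Omega$. Then, with suprema taken over the support,
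\[
\Bigl|\frac d{ds}\int f\,d\nu_s\Bigr|\le\sup|v_s|\,\Bigl(\int|\nabla\phi_s|^2-\lambda\Bigr)^{1/2}+\frac12\sup|\dv v_s| .
\]
\end{lemma}

\begin{proof}
Omit the index $s$. The derivative equals
\[
\int\phi^2\langle v,\nabla f\rangle=\int\phi\langle v,\phi\nabla f+\nabla\phi\rangle+\frac12\int\phi^2\dv v .
\]
By \eqref{eq:basic}, $\int|\phi\nabla f+\nabla\phi|^2=\int|\nabla\phi|^2-\lambda$. Now use Cauchy--Schwarz.
\end{proof}

\section{The corrector tensor}\label{sec:corrector}

In this section and the next, $\Omega$ is smooth and strictly convex, and we assume
\begin{equation}\label{eq:apriori}
H+A(f+1)g\ge0
\end{equation}
for some $A\ge1$. We fix $0<\eps\le\eps_0(n)$ and take $D$ small in terms of $n,\eps,A$. The constants $C$ will not depend on $A$ or $\eps$. Hypothesis \eqref{eq:apriori} is removed in Section~\ref{sec:gradient}.

\subsection{Bounds for $f$ in terms of its gradient}

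\begin{lemma}\label{lem:semi}
For $x,y\in\Omega$ we have $f(y)\ge f(x)-2P(x)\dist(x,y)$. Moreover,
\[
f\le2DP,\qquad A(f+1)=o(P),\qquad H\ge-Pg,\qquad S\le(P^2+P)g .
\]
\end{lemma}

\begin{proof}
Along a unit-speed geodesic in $\Omega$ starting at $x$, the function $F=f+1$ satisfies $F''+AF\ge0$. By Sturm comparison,
\[
F(t)\ge F(0)-\tfrac12AF(0)t^2-P(x)t .
\]
Aim the geodesic at a maximum point of $u$, where $F=1$. With \eqref{eq:large} this gives $F(0)\le CDP(x)$. Therefore $AF(0)=o(P(x))$, and $\frac12AF(0)t^2\le P(x)t$ for $t\le D$. This proves the first inequality, which in turn gives $f\le2DP$. The last two inequalities follow from \eqref{eq:apriori} and $S(X,X)=df(JX)^2-H(JX,JX)$.
\end{proof}

\begin{lemma}\label{lem:dilation}
At every point of $\Omega$,
\[
f\le\bigl((1+CD^2)D\sqrt\lambda+n\bigr)\log\frac P{\sqrt\lambda}+2D\sqrt\lambda+C\log\lambda .
\]
\end{lemma}

\begin{proof}
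Fix $x\in\Omega$ and let $\nu_1=u^2dV/\int u^2$. For $0<s\le1$, let $\nu_s=\phi_s^2dV$ be the image of $\nu_1$ under the map $\exp_x\xi\mapsto\exp_x(s\xi)$. This map sends $\Omega$ into $\Omega\cap B(x,sD)$. Replacing $u$ by $(u-t)_+$ and letting $t\downarrow0$, we may apply Lemma~\ref{lem:transport} up to $s=1$.

The velocity field is $v_s=\frac1{2s}\nabla\dist(x,\cdot)^2$, so $|v_s|\le D$ and $|\dv v_s|\le d/s$ on the support. The inverse of the dilation is $(1+CD^2)/s$-Lipschitz, and the logarithm of its Jacobian, viewed as a function on $\Omega$, has gradient $O(D)$. By \eqref{eq:large}, it follows that $\|\nabla\phi_s\|_2\le(1+CD^2)\sqrt\lambda/s$. Jensen's inequality and Lemma~\ref{lem:grad}(a) give
\[
\int f\,d\nu_1\le\frac12\log\frac{|\Omega|}{\int u^2}\le C\log\lambda .
\]
Integrating Lemma~\ref{lem:transport}, we find $y\in\Omega\cap B(x,sD)$ with
\[
f(y)\le C\log\lambda+\bigl((1+CD^2)D\sqrt\lambda+n\bigr)\log(1/s).
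\]
By Lemma~\ref{lem:semi}, $f(x)\le f(y)+2sDP(x)$. Choose $s=\sqrt\lambda/P(x)$.
\end{proof}

\subsection{Construction and estimate of the corrector}
Put $\alpha=\sqrt\lambda/\eps$. Let $U$ be the symmetric $2$-tensor that solves
\[
(2\alpha-\lambda-\Delta)U=2\nabla^2u(J\cdot,J\cdot),\qquad U|_{\partial\Omega}=0 .
\]
By Kato's inequality, $\int|\nabla U|^2\ge\lambda\int|U|^2$ for every tensor vanishing on $\partial\Omega$. The problem is therefore coercive, and it has a unique solution, smooth on $\overline\Omega$. By the Hopf lemma, $T=U/u$ is also smooth on $\overline\Omega$. It satisfies
\begin{equation}\label{eq:T}
\alpha T-\tfrac12\LL T=S,\qquad \tr T=-\lambda/\alpha .
\end{equation}
The second identity follows from $\tr S=-\lambda$ and uniqueness for the scalar problem.

The next lemma is the source of the sharp constant. Let $\mathcal U\Omega$ be the unit tangent bundle, with its Liouville measure.

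\begin{lemma}\label{lem:entropy}
The function $\Theta(x,X)=T_x(X,X)$ satisfies $\int_{\mathcal U\Omega}u^2e^{2\Theta}\le C$.
\end{lemma}

\begin{proof}
Let $\nabla^h$ be the horizontal gradient on $\mathcal U\Omega$, and let $\mathcal Y$ be the horizontal lift of $JX$ at $(x,X)$. The flow of $\mathcal Y$ is conjugate to the geodesic flow by $X\mapsto JX$. Hence $\mathcal Y$ is divergence free, and $\mathcal Y^2u=uS(X,X)$. Put $\chi=e^\Theta$. Since $u$ vanishes on the boundary,
\[
\int u^2\chi^2S(X,X)=-\int\chi^2(\mathcal Yu)^2-2\int u\chi\,\mathcal Y\chi\,\mathcal Yu\le\int u^2(\mathcal Y\chi)^2\le\int u^2|\nabla^h\chi|^2 .
\]
The horizontal Laplacian is symmetric for the Liouville measure, so we also have
\[
-\frac12\int u^2\chi^2(\LL T)(X,X)=\int u^2\chi^2|\nabla^h\Theta|^2=\int u^2|\nabla^h\chi|^2 .
\]
Thus \eqref{eq:T} gives $\int u^2\Theta e^{2\Theta}\le0$. Since $e^{2t}\le te^{2t}+e/2$ for all real $t$, and $u\le1$, the lemma follows.
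\end{proof}

\begin{proposition}\label{prop:T}
Throughout $\Omega$,
\[
T\le\bigl((1+2\eps)f+C\log P+\eps\lambda/\alpha\bigr)g,\qquad |T|\le C\bigl(f+\log P+\eps\sqrt\lambda\bigr).
\]
\end{proposition}

\begin{proof}
Let $\mu\ge0$ be the largest eigenvalue of the trace-free tensor $T^\circ=T+\frac\lambda{d\alpha}g$, and set
\[
w=(1-\eps)\mu-\frac\lambda{d\alpha}-f .
\]
All eigenvalues of $T^\circ$ are at least $-(d-1)\mu$. Hence $T^\circ(X,X)\ge(1-\eps)\mu$ whenever the angle $\vartheta$ between $X$ and a top eigenvector satisfies $d\sin^2\vartheta\le\eps$. Lemma~\ref{lem:entropy} therefore gives
\begin{equation}\label{eq:expw}
\int_\Omega e^{2w}\le C(n,\eps).
\end{equation}

We convert this into a pointwise bound. Extending a top eigenvector by radial parallel transport produces a smooth lower support function for $\mu$. By \eqref{eq:T} and Lemma~\ref{lem:semi},
\[
\tfrac12\LL\mu\ge\alpha\mu-P^2-P-\lambda/d\ge-3P^2
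\]
in the support sense, and hence weakly. Fix $x\in\Omega$ and put $z=w-5(f-f(x))$. By \eqref{eq:basic},
\[
\tfrac12\LL z\ge-3P^2+6\bigl(\tfrac12P^2-\lambda\bigr)=-6\lambda .
\]
Since $z\to-\infty$ at $\partial\Omega$, the function $uz_+$ has compact support in $\Omega$. Extend $u$, $uz_+$ and $w_+$ by zero. Then, weakly on $\CP^n$,
\[
\Delta(uz_+)\ge-\lambda uz_+-12\lambda u .
\]

Let $\mathcal B=B(x,1/P(x))$. Lemma~\ref{lem:semi} gives $f\ge f(x)-2$ on $\mathcal B\cap\Omega$. There we thus have $u\le e^2u(x)$ and $z\le w+10$. As $\lambda\le P(x)^2$, the mean value inequality for subsolutions on $\mathcal B$ yields
\[
u(x)w(x)\le\frac C{|\mathcal B|}\int_{\mathcal B}uz_++Cu(x)\le Cu(x)\Bigl(1+\frac1{|\mathcal B|}\int_{\mathcal B}w_+\Bigr).
\]
By Jensen's inequality and \eqref{eq:expw}, the last average is at most $\frac12\log\bigl(1+C(n,\eps)P(x)^d\bigr)$. For small $D$ this is at most $C\log P(x)$, by \eqref{eq:large}. We conclude that
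\[
(1-\eps)\mu\le f+\frac\lambda{d\alpha}+C\log P .
\]
Both claims follow, because $T\le(\mu-\frac\lambda{d\alpha})g$, $|T^\circ|\le C\mu$ and $\lambda/\alpha=\eps\sqrt\lambda$.
\end{proof}

\section{The first-contact calculation}\label{sec:contact}

\begin{proposition}\label{prop:contact}
Under hypothesis \eqref{eq:apriori},
\begin{equation}\label{eq:key}
H\ge\Bigl((1-C\eps)\sqrt\lambda+D^{-9/8}-(3+7\eps)f-C\log P\Bigr)g,
\end{equation}
where $C$ depends only on $n$.
\end{proposition}

\begin{proof}
Fix the point $x_0\in\Omega$ at which \eqref{eq:key} is to be proved, and let $\rho=\frac12\dist(x_0,\cdot)^2$. Define a symmetric tensor $Z$ by
\[
Z(X,X)=D^{-5/2}d\rho(X)^2-D^{-3/4}d\rho(X)\,df(X).
\]
It vanishes at $x_0$, and its role is to produce the term $D^{-9/8}$. Set
\[
B=(\eta-\eps f)g-3T+Z,\qquad \eta=(1-C_1\eps)\sqrt\lambda+D^{-9/8},
\]
with $C_1=C_1(n)$ chosen below. By Proposition~\ref{prop:T}, it suffices to show that $K=H-B$ is positive definite.

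Suppose it is not. By Lemma~\ref{lem:grad}(c) and the boundedness of $T$, the least eigenvalue of $K$ tends to $+\infty$ at $\partial\Omega$. It therefore has a nonpositive minimum at an interior point, with unit eigenvector $X$. We compute at that point, and put
\[
N^2=P^2+D^{-5/2}.
\]

\emph{Step 1: the quadratic term.} The vectors $HX$ and $BX$ have the same component orthogonal to $X$, and $-A(f+1)\le H(X,X)\le B(X,X)$. Hence $|HX|\le|BX|+A(f+1)$. The quantities $A(f+1)$, $\log P$, $D^{-9/8}$ and $|Z|\le C(D^{-1/2}+D^{1/4}P)$ are all $o(N)$. By Proposition~\ref{prop:T},
\[
|HX|\le(1-C_1\eps+C\eps)\sqrt\lambda+o(N).
\]
Choose $C_1=C+4$. Then $|HX|=O(N)$, and
\begin{equation}\label{eq:step1}
|HX|^2+(d+3)H(X,X)\le(1-4\eps)\lambda+o(N^2).
\end{equation}

\emph{Step 2: the tensor $Z$.} Extend $X$ by radial parallel transport, and write $\rho_X=d\rho(X)$ and $f_X=df(X)$. We have $|\rho_X|\le D$, $\nabla^2\rho=g+O(D^2)$ and $\nabla^3\rho=O(D)$. With \eqref{eq:large} and \eqref{eq:basic}, this gives
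\[
\nabla\rho_X=X+O(D^2),\quad \LL\rho_X=-2f_X+O(D^2P),\quad \nabla f_X=HX,\quad \LL f_X=O(P).
\]
By the product rule,
\[
\tfrac12(\LL Z)(X,X)=D^{-5/2}\bigl(1-2\rho_Xf_X+O(D^3P)\bigr)+D^{-3/4}\bigl(f_X^2+O(N+D^2P^2)\bigr).
\]
Since $2D^{-5/2}\rho_Xf_X\le D^{-3/4}f_X^2+D^{-9/4}$, we obtain
\begin{equation}\label{eq:step2}
\tfrac12(\LL Z)(X,X)\ge D^{-5/2}-o(N^2).
\end{equation}

\emph{Step 3: the contradiction.} By \eqref{eq:basic} and \eqref{eq:T},
\[
-\tfrac12\LL B=\eps\bigl(\lambda-\tfrac12P^2\bigr)g+3\alpha T-3S-\tfrac12\LL Z .
\]
The term $-3S$ cancels the last term of \eqref{eq:hess}. Since $\alpha\le P/\eps$ and $f+\log P=o(P)$, Proposition~\ref{prop:T} gives $3\alpha T(X,X)\le3\eps\lambda+o(N^2)$. Adding \eqref{eq:hess} and using \eqref{eq:step1} and \eqref{eq:step2}, we find
\begin{align*}
\tfrac12(\LL K)(X,X)&\le(1-4\eps)\lambda-\lambda+\eps\lambda-\tfrac\eps2P^2+3\eps\lambda-D^{-5/2}+o(N^2)\\
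&\le-\tfrac\eps2N^2+o(N^2)<0 .
\end{align*}
This contradicts \eqref{eq:contact}.
\end{proof}

\section{Proof of the gradient-dependent Hessian estimate}\label{sec:gradient}

Fix a small $\eps=\eps(n)$ in \eqref{eq:key}, and use $\log P\le f+\frac12\log\lambda$. We obtain a constant $A_0=A_0(n)\ge1$, independent of $A$, such that for small $D$ hypothesis \eqref{eq:apriori} implies
\begin{equation}\label{eq:boot}
H\ge\bigl(\tfrac12\sqrt\lambda-A_0f\bigr)g .
\end{equation}
From now on, $A=A_0$.

\begin{lemma}\label{lem:deform}
If $D$ is small, then \eqref{eq:apriori} holds on every smooth strictly convex domain of diameter at most $D$.
\end{lemma}

\begin{proof}
We deform the domain as in \cite{KNTW,XiaA}. Huisken's theorem \cite[Theorem 1.1]{Hui} applies because $\sec\ge0$ and $\nabla R=0$. It states that under mean curvature flow a closed connected strictly convex hypersurface stays strictly convex and shrinks to a point in finite time, and that after rescaling it converges smoothly to a round sphere. Starting from $\partial\Omega$, we obtain nested strictly convex domains $\Omega_t\subset\Omega$, $0\le t<t_*$.

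Let $I$ be the set of times at which $H+A_0(f+1)g>0$ on $\Omega_t$. The eigenfunctions depend smoothly on $t$, so $I$ is open by Lemma~\ref{lem:grad}(c). At a limit point of $I$ in $[0,t_*)$, inequality \eqref{eq:apriori} holds, and \eqref{eq:boot} makes it strict. Thus $I$ is closed.

As $t\to t_*$, the rescaled domains and metrics converge smoothly to a Euclidean ball, whose ground state has $H>0$. Lemma~\ref{lem:grad}(c) gives $H>0$ in a uniform collar of the rescaled domains, and smooth convergence gives it on the complement. So $I$ is nonempty, and hence $0\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose first that $\Omega$ is smooth and strictly convex. By Lemma~\ref{lem:deform}, both \eqref{eq:key} and Lemma~\ref{lem:dilation} apply. Substitute the latter into the former, and use $D\sqrt\lambda+\log\lambda=o(\sqrt\lambda)$. This gives
\[
H\ge\Bigl((1-C\eps)\sqrt\lambda+D^{-9/8}-\bigl((3+8\eps)D\sqrt\lambda+C\bigr)\log\frac P{\sqrt\lambda}\Bigr)g .
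\]
For small $D$ we have $C\le3D\cdot D^{-9/8}$. Renaming $\eps$ proves \eqref{eq:main1}.

A general convex domain is exhausted by the domains of Lemma~\ref{lem:smooth}. Their eigenvalues converge to $\lambda$. Their eigenfunctions are uniformly Lipschitz by Lemma~\ref{lem:grad}(a), so they converge to $u$ uniformly and in $C^2_{\rm loc}$. Thus \eqref{eq:main1} passes to the limit.
\end{proof}

\section{The uniform Hessian lower bound and applications}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $m=20d$. Define $\psi(t)=0$ for $t\le m$, and $\psi(t)=t-m-m\log(t/m)$ for $t\ge m$. Let
\[
b=(1-\theta-\eps/2)\sqrt\lambda+\psi(\kappa P).
\]
Since $\psi(t)\ge(1-\eps)t-C(n,\eps)$, it suffices to prove $H>bg$.

Suppose this fails. By Lemma~\ref{lem:grad}(c), the least eigenvalue of $H-bg$ tends to $+\infty$ at the boundary; the logarithm in $\psi$ provides the divergence. So it has a nonpositive interior minimum, with a unit eigenvector $X$. We distinguish two cases at that point.

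If $\kappa P\le2m$, then $D\log(P/\sqrt\lambda)\le\theta/3+D\log(2m)$. Part (i), used with a smaller $\eps$, gives $H\ge(1-\theta-\eps/4)\sqrt\lambda\,g$. As $\psi(\kappa P)\le m$, this exceeds $bg$, a contradiction.

If $\kappa P>2m$, regard $b$ as a function of the vector $\xi=\nabla f$. Its Hessian in $\xi$ is
\[
\frac m{P^2}\,\frac{\xi\otimes\xi}{P^2}+\frac{\kappa-m/P}P\Bigl(g-\frac{\xi\otimes\xi}{P^2}\Bigr)\ge\frac m{P^2}\,g,
\]
and $b$ increases with $|\xi|$. The chain rule and \eqref{eq:basic} give
\[
\tfrac12\LL b\ge\frac m{2P^2}\tr(H^2)\ge\frac m{2P^2}\cdot\frac{P^4}d=10P^2 .
\]
On the other hand, $X$ is an eigenvector of $H$. By Lemmas~\ref{lem:semi} and~\ref{lem:deform}, its eigenvalue satisfies $-P\le H(X,X)\le b\le2P$. So \eqref{eq:hess} yields
\[
\tfrac12(\LL H)(X,X)\le4P^2+2(d+3)P+3(P^2+P)\le8P^2 .
\]
This contradicts \eqref{eq:contact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
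At a critical point $P=\sqrt\lambda$, so $H>0$ by \eqref{eq:main1}. Thus all critical points of the proper function $f$ are nondegenerate minima. Their basins under the gradient flow are open and disjoint, and they cover the connected set $\Omega$. Hence there is only one.

The second claim follows from Lemma~\ref{lem:grad}(b) and \eqref{eq:main1} with a smaller $\eps$. The third follows from \eqref{eq:main2}, since a regular level set has second fundamental form $H/|\nabla f|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $\eps>0$ be small. Theorem~\ref{thm:main}(ii) with $\theta=1-2\eps$ gives $\kappa_n(D)\le e^{-(1-2\eps)/(3D)}$ for small $D$. Theorem~\ref{thm:sharp}, which is proved independently below, gives with $\theta=1+2\eps$ the bound $\kappa_n(D)\ge D^{101}e^{-(1+2\eps)/(3D)}$.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. Fix a small $\sigma>0$. In this section and the appendix, constants may depend on $n,\theta,\sigma$. Set
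\[
\beta=1+2\sigma,\qquad a=D/\beta,\qquad \gamma=a^{3/2},\qquad \tau=a^{10},\qquad 0<h_0\le a^{100},
\]
\[
x_1=a^2,\qquad y_1=a\,e^{-(1-\sigma)\theta/(3D)} .
\]
All estimates will be uniform in $h_0$. Note that $(a/y_1)^\gamma\to1$.

\subsection{The domain}
Write points of $\CP^n$ as $[\zeta:\xi]$, with $\zeta\in\mathbb C^2$ and $\xi\in\mathbb C^{n-1}$. The line $\Sigma=\{\xi=0\}$ is a totally geodesic sphere of curvature $4$. Take Fermi coordinates $(x,y)$ on $\Sigma$, in which its metric is $dx^2+\cos^2(2x)\,dy^2$. Choose a smooth unit representative $\zeta(x,y)$, and give the point $[\zeta(x,y):v]$ the coordinates $(x,y,v)$. Then
\begin{equation}\label{eq:metric}
g=(1+O(|v|))\bigl(dx^2+\cos^2(2x)\,dy^2+|dv|^2\bigr).
\end{equation}
For $0<y<(1+\sigma)a$, define
\[
h(x,y)=h_0e^{-\beta x^2/2}\min\Bigl\{\frac ya,\ 1-\frac{y-a}{\sigma a}\Bigr\}^{1-\gamma}.
\]
Let $\mathcal B_0$ be the ball of radius $D/2$ centered at $(0,(1+\sigma)a/2,0)$, and put
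\[
\Omega_0=\{0<y<(1+\sigma)a,\ |v|<h(x,y)\}\cap\mathcal B_0 .
\]
This is a thin wedge with its edge at $y=0$. It is convex by Lemma~\ref{lem:wedge}. Let $\Omega$ be the domain given by Lemma~\ref{lem:smooth} with $t=\tau^2h_0y_1/a$.

Let $j^2$ be the first Dirichlet eigenvalue of the unit ball in $\mathbb R^{2n-2}$. Set
\[
V=j^2/h^2,\qquad \lambda_0=j^2/h_0^2=\min V,\qquad E=a^5\sqrt{\lambda_0}.
\]
The quantities $\log(1/h_0)$, $1/a$ and $\tau^{-2}$ are all $O(E)$. The Poincar\'e inequality in the variable $v$, together with \eqref{eq:metric}, gives
\begin{equation}\label{eq:fiber}
\int|\nabla\phi|^2\ge(1-Ch_0)\int V\phi^2\qquad\text{for }\phi\in H_0^1(\Omega).
\end{equation}

\subsection{An upper bound for $f$}
Let $p$ lie in the rectangle $\mathcal R=\{|x|\le x_1,\ y_1\le y\le a+a^2\}$, and put $\ell=(1-\tau)h(p)$. Near $p$ we have $|\nabla\log h|\le C/y$ and $h\le2h_0y/a$. Hence $h=(1+o(\tau))h(p)$ on the disc of radius $2h(p)/\tau$ about $p$. Since $t\le2\tau^2h(p)$, it follows that $\delta(p,0)\ge h(p)/4$, and that $\delta\ge\tau h(p)/8$ on the box
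\[
Q_p=\{|(x,y)-p|\le\ell/\tau,\ |v|\le\ell\}.
\]
By Lemma~\ref{lem:grad}(b), $f$ oscillates by at most $C\tau^{-2}=O(E)$ on $Q_p$.

Fix a nonzero smooth bump function $\Psi_1$ in the unit disc, and let $\Psi_2$ be the ground state of the unit ball in $\mathbb R^{2n-2}$. Let $\nu_p=\phi_p^2\,dV_g$ be the probability measure whose density in the coordinates $(x,y,v)$ is proportional to
\[
\Psi_1\bigl(\tau((x,y)-p)/\ell\bigr)^2\,\Psi_2(v/\ell)^2 .
\]
It is supported in $Q_p$. By \eqref{eq:metric}, $\int|\nabla\phi_p|^2\le(1+C\tau)V(p)$. Taking $p=(0,a)$ and using \eqref{eq:fiber}, we get
\begin{equation}\label{eq:lambda}
\lambda=(1+O(\tau))\lambda_0 .
\end{equation}

We claim that $f(0,a,0)=O(E)$. By \eqref{eq:fiber} and \eqref{eq:lambda}, $\int(V-\lambda_0)u^2\le C\tau\lambda_0\int u^2$. So at least half of $\int u^2$ comes from the set $\{V\le(1+2C\tau)\lambda_0\}$. By Lemma~\ref{lem:grad}(a), this set contains a point $q=(p,v)$ with
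\[
u(q)\ge c\lambda^{-n/2},\qquad \delta(q)\ge c\lambda^{-(n+1)/2}.
\]
Here $p$ lies within $C\sqrt\tau$ of $(0,a)$. Integrate the bound $|\nabla f|\le C/\delta$. Along the geodesic from $q$ to $(p,0)$, which has length at most $h_0$, the concavity of $\delta$ bounds the integral by $C\log\lambda$. From $(p,0)$ to $(0,a,0)$ the integral is at most $C\sqrt\tau/h_0$. Both bounds are $O(E)$, and the claim follows.

Now move $p$ at unit speed along the path $\Gamma$ that runs from $(0,a)$ to $(\pm x_1,a)$ and then to $(\pm x_1,y_1)$, following coordinate lines. The measures $\nu_p$ are carried by the vector field
\[
\dot p+(\dot\ell/\ell)\bigl((x,y,v)-(p,0)\bigr).
\]
On $Q_p$ its length is at most $1+C\tau$, and its divergence is $O(1+|\dot\ell|/\ell)$. Moreover, $\int_\Gamma|\dot\ell|/\ell\le C/a$ and $\int_\Gamma\sqrt V\le C\sqrt{\lambda_0}$. Lemma~\ref{lem:transport}, \eqref{eq:lambda} and the oscillation bound give
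\begin{equation}\label{eq:upper}
f(\pm x_1,y_1,0)\le\int_\Gamma\sqrt{V-\lambda_0}+O(E).
\end{equation}

\subsection{A lower bound for $f$}
Write $V_0(y)=V(0,y)$. Define $G(y)=0$ for $y\ge a$, and
\[
G(y)=\int_{\max\{y,y_1/2\}}^a\sqrt{V_0(s)-\lambda_0}\,ds\qquad\text{for }y\le a .
\]
Then $G\le a\sqrt{V_0}$, and
\begin{equation}\label{eq:G}
G(y_1)=(1+o(1))\sqrt{\lambda_0}\,a\log\frac a{y_1}=\Bigl(\frac{(1-\sigma)\theta}{3\beta}+o(1)\Bigr)\sqrt{\lambda_0}.
\end{equation}
On $\Sigma$ we have
\[
|\nabla(G\cos2x)|^2\le V_0-\lambda_0+16x^2G^2\le(1+\beta x^2)V_0-\lambda_0\le V-\lambda_0 .
\]

Put $\Phi=(1-\sqrt\tau)G(y)\cos2x$. Agmon's identity \cite{Ag} states that
\[
\int|\nabla(e^\Phi u)|^2=\int(\lambda+|\nabla\Phi|^2)e^{2\Phi}u^2 .
\]
Combined with \eqref{eq:fiber} and \eqref{eq:lambda}, it yields
\[
\int\Bigl(\tfrac12\sqrt\tau\,(V-\lambda_0)-C\tau\lambda_0\Bigr)e^{2\Phi}u^2\le0 .
\]
The coefficient is at least $\tau\lambda_0$ outside a set of the form $\{V-\lambda_0\le C'\sqrt\tau\lambda_0\}$. On that set it is at least $-C\tau\lambda_0$, and $\Phi=O(E)$ because $|y-a|\le C\sqrt\tau a$. Hence $\int e^{2\Phi}u^2\le Ce^{CE}$.

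On the ball of radius $h(0,y_1)/8$ about $(0,y_1,0)$, both $\Phi$ and $f$ have bounded oscillation. The logarithm of its volume is $O(E)$. Therefore
\begin{equation}\label{eq:lower}
f(0,y_1,0)\ge G(y_1)-O(E).
\end{equation}

\subsection{Comparison of the two bounds}
The first leg of $\Gamma$ contributes $\frac12\sqrt{\beta\lambda_0}\,x_1^2+O(E)$ to \eqref{eq:upper}. On the second leg the line element is $\cos(2x_1)\,|dy|$, and
\[
\sqrt{e^{\beta x_1^2}V_0-\lambda_0}\le e^{\beta x_1^2/2}\sqrt{V_0-\lambda_0}+\frac{Cx_1^2\lambda_0}{\sqrt{V_0-\lambda_0}} .
\]
Since $V_0\ge\lambda_0a/y$, the last term has integral at most $Cax_1^2\sqrt{\lambda_0}=CE$. So the second leg contributes at most $\bigl(1-\frac12(4-\beta)x_1^2\bigr)G(y_1)+O(E)$. As $E=o(x_1^2\sqrt{\lambda_0})$, we conclude from \eqref{eq:upper}--\eqref{eq:lower} that
\[
f(\pm x_1,y_1,0)-f(0,y_1,0)\le\frac{x_1^2}2\sqrt{\lambda_0}\Bigl(\sqrt\beta-\frac{(4-\beta)(1-\sigma)\theta}{3\beta}+o(1)\Bigr).
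\]

The main term in parentheses tends to $1-\theta$ as $\sigma\to0$. The curve $x\mapsto(x,y_1,0)$ is a unit-speed geodesic. Choosing first $\sigma$ and then $D$ small, we find a point on it with $|x|\le x_1$ at which
\[
H(\partial_x,\partial_x)\le(1-\theta+\eps)\sqrt\lambda .
\]
At that point $P\le C/h(0,y_1)\le C\sqrt\lambda\,a/y_1\le\sqrt\lambda\,e^{\theta/(3D)}$. The principal curvatures of $\partial\Omega$ are at least
\[
t/2\ge c\,a^{20}\lambda^{-1/2}e^{-(1-\sigma)\theta/(3D)}\ge\lambda^{-1/2}e^{-\theta/(3D)} .
\]
Finally, by \eqref{eq:lambda}, the choice $h_0=a^{100}$ gives $D^{-199}\le\lambda\le D^{-201}$, and $\lambda\to\infty$ as $h_0\to0$. This proves Theorem~\ref{thm:sharp}. \qed

\appendix
\section{Convexity of the wedge}

\begin{lemma}\label{lem:wedge}
For small $D$, the domain $\Omega_0$ of Section~\ref{sec:sharp} is convex.
\end{lemma}

\begin{proof}
\emph{Step 1: the height function.} The function $h$ is the minimum of two smooth functions. Consider either one near the set where it attains the minimum, and write it as $h=h_0e^{-\beta x^2/2}\varphi(y)$. With $s=\varphi'/\varphi$, we have $|s|\ge1/(2a)$ and $\varphi''/\varphi\le-\gamma s^2$. In the orthonormal frame $\partial_x,\ \partial_y/\cos2x$, the entries of $\nabla^2h/h$ for $|x|\le D$ are
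\[
-\beta+\beta^2x^2,\qquad \frac{(2\tan2x-\beta x)s}{\cos2x},\qquad \frac{\varphi''}{\varphi\cos^22x}+2\beta x\tan2x .
\]
Thus $-\nabla^2h/h-(1+\sigma)g$ has diagonal entries at least $\sigma/2$ and $\gamma s^2/2$, and off-diagonal entry $O(a|s|)$. Since $a^2=o(\gamma)$, it is positive definite. We also have $h|\nabla h|\le Ch_0^2/a$. Therefore
\begin{equation}\label{eq:h}
\nabla^2h+hg\le-\sigma hg,\qquad \sigma^{-1}h^2|\nabla h|^2+h^4\le1 .
\end{equation}

\emph{Step 2: a defining function.} Lift a unit-speed geodesic in $\Omega_0$ to a horizontal great circle $(\zeta(t),\xi(t))$ in $S^{2n+1}$. Let $W(\zeta)=|\zeta|h([\zeta])$ and $F=|\xi|-W(\zeta)$, so that $F<0$ along the geodesic. We claim that $F''+F\ge0$ in the sense of distributions. This property is preserved under maxima, so we may work with one smooth branch of $h$.

Suppose $\xi\ne0$, and let $\dot\xi^\perp$ be the component of $\dot\xi$ that is real-orthogonal to $\xi$. Since $W$ is homogeneous of degree one,
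\[
F''+F=|\dot\xi^\perp|^2/|\xi|-\nabla^2W(\dot\zeta,\dot\zeta).
\]
Decompose $\dot\zeta$ into a radial part, a Hopf-horizontal part $Y$, and a vertical part $\omega\,i\zeta/|\zeta|$. On $S^3$, the Hessian of the lift of $h$ has horizontal block $\nabla^2h$, vertical entry $0$, and mixed entries $\pm dh(JY)$. By \eqref{eq:h},
\[
|\zeta|\,\nabla^2W(\dot\zeta,\dot\zeta)\le-\sigma h|Y|^2+2|\omega||\nabla h||Y|+h\omega^2\le\Bigl(\frac{|\nabla h|^2}{\sigma h}+h\Bigr)\omega^2 .
\]
Horizontality of the great circle gives $|\omega||\zeta|=|\operatorname{Im}\langle\dot\xi,\xi\rangle|\le|\xi||\dot\xi^\perp|$. As $|\xi|\le h|\zeta|$, we obtain
\[
\nabla^2W(\dot\zeta,\dot\zeta)\le\bigl(\sigma^{-1}h^2|\nabla h|^2+h^4\bigr)|\dot\xi^\perp|^2/|\xi|,
\]
and the claim follows from \eqref{eq:h}. If instead $\xi(t_0)=0$, then $\xi(t)=\sin(t-t_0)\dot\xi(t_0)$. In that case $\omega\equiv0$ and $|\xi|''+|\xi|\ge0$, so the claim holds again.

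\emph{Step 3: conclusion.} By Sturm comparison, along any minimizing segment contained in $\Omega_0$ the function $F$ is at most the larger of its two negative endpoint values. Now $F$ extends continuously to $\overline{\Omega_0}$ and vanishes on $\partial\Omega_0\cap\mathcal B_0$, and the ball $\mathcal B_0$ is convex. Hence the set of pairs in $\Omega_0\times\Omega_0$ whose minimizing segment lies in $\Omega_0$ is closed. It is also open and nonempty. Finally, $\Omega_0$ is connected, since every point can be joined to the axis by shrinking first $v$ and then $x$ to zero. So this set is all of $\Omega_0\times\Omega_0$.
\end{proof}

\begin{thebibliography}{SWYY85}
\bibitem[Agm82]{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.
\bibitem[AC11]{AC} B. Andrews and J. Clutterbuck, Proof of the fundamental gap conjecture, \emph{J. Amer. Math. Soc.} 24 (2011), 899--916.
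\bibitem[BL76]{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem[CY75]{CY} S. Y. Cheng and S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, \emph{Comm. Pure Appl. Math.} 28 (1975), 333--354.
\bibitem[Cho26]{Cho} G. Cho, Log-concavity and fundamental gaps on complex projective domains, arXiv:2610.35431.
\bibitem[DSW19]{DSW} X. Dai, S. Seto and G. Wei, Fundamental gap comparison, in \emph{Surveys in Geometric Analysis 2018}, Science Press, 2019, 1--16.
\bibitem[Hsu26a]{HsuA} J.-L. Hsu, Strict log-concavity of first Dirichlet eigenfunctions under symmetry in $\CP^n$, arXiv:2610.00716.
\bibitem[Hsu26b]{HsuB} J.-L. Hsu, Failure of log-concavity of Dirichlet ground states on $\CP^n$, arXiv:2612.17846.
\bibitem[Hui86]{Hui} G. Huisken, Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature, \emph{Invent. Math.} 84 (1986), 463--480.
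\bibitem[KNTW25]{KNTW} G. Khan, X. H. Nguyen, M. Tuerkoen and G. Wei, Log-concavity and fundamental gaps on surfaces of positive curvature, \emph{Comm. Anal. Geom.} 33 (2025), 239--260.
\bibitem[LW87]{LW} Y.-I. Lee and A.-N. Wang, Estimate of $\lambda_2-\lambda_1$ on spheres, \emph{Chinese J. Math.} 15 (1987), 95--97.
\bibitem[SWW19]{SWW} S. Seto, L. Wang and G. Wei, Sharp fundamental gap estimate on convex domains of sphere, \emph{J. Differential Geom.} 112 (2019), 347--389.
\bibitem[Shi89]{Shih} Y. Shih, A counterexample to the convexity property of the first eigenfunction on a convex domain of negative curvature, \emph{Comm. Partial Differential Equations} 14 (1989), 867--876.
\bibitem[SWYY85]{SWYY} I. M. Singer, B. Wong, S.-T. Yau and S. S.-T. Yau, An estimate of the gap of the first two eigenvalues in the Schr\"odinger operator, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 12 (1985), 319--333.
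\bibitem[WX26]{WX} G. Wei and L. Xiao, Super log-concavity of the first eigenfunctions for horoconvex domains in hyperbolic space, \emph{Anal. PDE} 19 (2026), 1601--1612.
\bibitem[Xia26a]{XiaA} Y. Xia, Log-concavity of first Dirichlet eigenfunctions on $\CP^2$, arXiv:2609.22659.
\bibitem[Xia26b]{XiaB} Y. Xia, A characterization of constant nonnegative sectional curvature via quasi-concavity of first Dirichlet eigenfunctions, arXiv:2612.36275.
\end{thebibliography}

\end{document}
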